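# A short proof of the Fiorenza–Iacono–Martinengo descent theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorenza, Iacono and Martinengo proved that the deformation functor of the Thom–Whitney totalization of a semicosimplicial DGLA without negative cohomology is a nonabelian Čech $H^1$. We give a short, self-contained proof. Its nonlinear part rests on one induction over powers of the maximal ideal and one integration in a single variable. The same argument gives the recent groupoid version of Iacono, Lepri and Martinengo.

## 1. The theorem

### Notation

Let $\mathbb K$ be a field of characteristic zero. Fix a local Artin $\mathbb K$-algebra $(A,\mathfrak m)$ with residue field $\mathbb K$; we suppress it from the notation. For a differential graded Lie algebra (DGLA) $L$, put
$$\operatorname{MC}(L)=\{x\in L^1\otimes\mathfrak m: dx+\tfrac12[x,x]=0\},\qquad G(L)=\exp(L^0\otimes\mathfrak m).$$
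For $x\in\operatorname{MC}(L)$, the operator $d_x=d+[x,-]$ has square zero. The gauge action of $G(L)$ on $\operatorname{MC}(L)$ is
$$e^a*x=x-\sum_{k\ge0}\frac{(\operatorname{ad}a)^k}{(k+1)!}\,(d_xa). \tag{1}$$
Put $\operatorname{Def}(L)=\operatorname{MC}(L)/G(L)$ and $I(x)=\{e^{d_xb}:b\in L^{-1}\otimes\mathfrak m\}$.

Let $\mathfrak g$ be a semicosimplicial DGLA. It consists of DGLAs $\mathfrak g_n$, $n\geq 0$, and morphisms $\partial_0,\dots,\partial_n:\mathfrak g_{n-1}\to\mathfrak g_n$ with $\partial_j\partial_k=\partial_k\partial_{j-1}$ for $k<j$.

**The Čech side.** Let $P$ be the set of pairs $(l,m)$ with $l\in\operatorname{MC}(\mathfrak g_0)$, $m\in\mathfrak g_1^0\otimes\mathfrak m$ and $e^m*\partial_0l=\partial_1l$. Such a pair is a *cocycle* if
$$e^{\partial_0m}\,e^{-\partial_1m}\,e^{\partial_2m}\in I(\partial_2\partial_0l). \tag{2}$$
Write $(l,m)\sim(l',m')$ if some $g\in G(\mathfrak g_0)$ satisfies
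$$g*l=l',\qquad e^{-m}(\partial_1g)^{-1}e^{m'}(\partial_0g)\in I(\partial_0l). \tag{3}$$
The set of cocycles modulo $\sim$ is denoted $H^1_{\rm sc}(\exp\mathfrak g)$. These are the definitions of [FIM, §2], written multiplicatively.

**The Thom–Whitney side.** Let
$$\Omega_n=\mathbb K[t_0,\dots,t_n,dt_0,\dots,dt_n]\big/\big(\textstyle\sum t_i-1,\ \sum dt_i\big)$$
be the polynomial forms on the simplex $\Delta^n$, whose vertices are $v_0,\dots,v_n$. Let $\delta_k:\Omega_n\to\Omega_{n-1}$ be restriction to the face $t_k=0$, with the remaining coordinates kept in order. The Thom–Whitney DGLA is
$$T=\Big\{(x_n)\in\prod_{n\ge0}\Omega_n\otimes\mathfrak g_n:\ \delta_kx_n=\partial_kx_{n-1}\text{ for } n\ge1,\ 0\le k\le n\Big\}.$$
Define $T_r$ in the same way using only $n\le r$. It is the Thom–Whitney DGLA of the truncation $\mathfrak g^{[0,r]}$, in which $\mathfrak g_n$ is replaced by $0$ for $n>r$. The ordinary total complex is
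$$C=\prod_{n\ge0}\mathfrak g_n[-n],\qquad (Dc)_n=(-1)^ndc_n+\sum_k(-1)^k\partial_kc_{n-1}.$$
Products are taken degree by degree. We read the direct sums over $n$ in [FIM] as products, as is standard [IM, ILM]. This makes no difference when $\mathfrak g_n=0$ for large $n$.

**Theorem A** ([FIM, Theorem 7.6]; Theorem 4.10 in the journal version).

1. *If $H^{-1}(\mathfrak g_2)=0$, there is a natural isomorphism $\operatorname{Def}(T_2)\cong H^1_{\rm sc}(\exp\mathfrak g)$.*
2. *If $H^j(\mathfrak g_n)=0$ for all $n\ge0$ and $j<0$, there is a natural isomorphism $\operatorname{Def}(T)\cong H^1_{\rm sc}(\exp\mathfrak g)$. In this case the functor $H^1_{\rm sc}(\exp\mathfrak g)$ has tangent space $H^1(C)$ and obstructions in $H^2(C)$.*

We prove both parts at once, in the following form.

**Theorem B.** *For every $\mathfrak g$, the set $H^1_{\rm sc}(\exp\mathfrak g)$ is identified, naturally in $A$ and $\mathfrak g$, with the image of $\operatorname{Def}(T_2)\to\operatorname{Def}(T_1)$. The resulting map $\Phi:\operatorname{Def}(T)\to H^1_{\rm sc}(\exp\mathfrak g)$ is*

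- *injective if $H^{1-n}(\mathfrak g_n)=0$ for all $n\ge2$;*
- *surjective if $H^{2-n}(\mathfrak g_n)=0$ for all $n\ge3$.*

### Previous proofs

Hinich [H1] proved descent of Deligne groupoids for nonnegatively graded DGLAs, using simplicial homotopy theory. Fiorenza, Manetti and Martinengo [FMM] gave an explicit version for semicosimplicial Lie algebras. These results do not allow elements of negative degree.

The proof of Theorem A occupies §§4–7 of [FIM]. It is the most elementary earlier proof that I know. Iacono, Lepri and Martinengo [ILM, Theorem 2.14] extended part 2 to groupoids in 2026. They use the normal forms of [FIM], a theory of 2-homotopies, and the homotopy invariance of Deligne groupoids. Another route is through Bandiera's descent theorem for Deligne–Getzler $\infty$-groupoids [Ba], which uses $L_\infty$ homotopy transfer and Reedy model categories.

### What is new

The contribution is the proof. Theorem B has weaker hypotheses than Theorem A, but it could also be extracted from the arguments of [FIM].

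The main observation is that (2) and (3) are two instances of one necessary and sufficient criterion for moving the endpoint of a path of gauge transformations (Lemma 2). Each application of the criterion therefore proves both implications. We also extend gauge transformations over the triangle instead of extending Maurer–Cartan forms. After taking logarithms, this is a linear problem.

| In [FIM] | Here |
|---|---|
| Checking that $\sim$ is an equivalence relation preserving cocycles (Remark 2.3) | Automatic |
| Unique normal forms on $\Delta^1$ and $\Delta^2$, from a decomposition theorem of [FM] (§5) | Any trivializing gauge suffices (Lemma 1) |
| Equivalence of gauge and homotopy, and two-variable homotopies (§6) | Two substitutions (Steps 1 and 2) |
| The cocycle computation and an explicit Baker–Campbell–Hausdorff filler (Propositions 7.1, 7.2) | Lemma 2 on each edge (Step 3) |
| Twisted deformation functors, the comparison theorem for DGLA morphisms, and spectral sequences (Remark 7.3, Propositions 7.5, 4.1) | Lemma 1 and the linear fact (V) below |

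Several ingredients have precedents. Lemma 1 is the standard induction of Goldman and Millson [GM]. Gauge groups over simplices were used by Hinich [H1, H2], and their stabilizers are described by Berglund [Be, Lemma 5.1]. One implication in Lemma 2 is a case of a lemma of Iacono [I, Lemma 6.15]. The map $\Psi$ below appears in [FIM, Proposition 6.2]. We prove everything we need from these sources.

### Linear input

Put $N_r=\ker(T\to T_r)$. We use three classical facts about polynomial forms, going back to Whitney [W] and Sullivan [S]; see also [M, Chapter 7]. None involves a Lie bracket. For completeness they are proved in §4.

- **(E)** Compatible polynomial forms on the proper faces of $\Delta^n$, with values in a graded vector space, extend to $\Delta^n$ in the same degree.
- **(V)** The maps $T\to T_r$ are surjective. If $H^{j-n}(\mathfrak g_n)=0$ for all $n>r$, then $H^j(N_r)=0$.
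- **(W)** Integration over simplices is a quasi-isomorphism $T\to C$.

## 2. Two lemmas

**Lemma 1.** *Let $L\to M$ be a surjective morphism of DGLAs with kernel $N$.*

*(a) If $H^1(N)=0$, then any $x,y\in\operatorname{MC}(L)$ with the same image lie in one $G(N)$-orbit. Hence $\operatorname{Def}(L)\to\operatorname{Def}(M)$ is injective.*

*(b) If $H^2(N)=0$, then $\operatorname{MC}(L)\to\operatorname{MC}(M)$ is surjective.*

*Proof.* In each case we move an error term $z$ from $N\otimes\mathfrak m^r$ into $N\otimes\mathfrak m^{r+1}$. We start at $r=1$ and stop when $\mathfrak m^r=0$. Congruences are modulo $N\otimes\mathfrak m^{r+1}$.

(a) Let $z=y-x\in N^1\otimes\mathfrak m^r$. Then $dz=-\frac12[x+y,z]\equiv0$, so $z\equiv dc$ for some $c\in N^0\otimes\mathfrak m^r$. By (1), $e^c*y\equiv y-dc\equiv x$. Replace $y$ by $e^c*y$. The injectivity statement follows because $G(L)\to G(M)$ is surjective.

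(b) Lift the given element to any $x\in L^1\otimes\mathfrak m$, and let $z=dx+\frac12[x,x]\in N^2\otimes\mathfrak m^r$. Then $dz=-[x,z]\equiv0$, so $z\equiv dc$ for some $c\in N^1\otimes\mathfrak m^r$. Replace $x$ by $x-c$. The new error is $z-dc-[x,c]+\frac12[c,c]\equiv0$. ∎

Evaluation $\Omega_n\otimes L\to L$ at a vertex $v$ has acyclic kernel, by the Poincaré lemma. Apply (a) to $\omega\in\operatorname{MC}(\Omega_n\otimes L)$ and the constant form $\omega(v)$. This gives
$$\omega=\gamma*\omega(v)\quad\text{for some }\gamma\in G(\Omega_n\otimes L)\text{ with }\gamma(v)=1. \tag{4}$$

Write $\Omega_1=\mathbb K[t,dt]$ with $t=t_0$, so that $\delta_0$ and $\delta_1$ are evaluation at $t=0$ and $t=1$. A *path* is an element of the group $G(\Omega_1\otimes L)$. Its logarithm may have a $dt$-component with coefficients in $L^{-1}\otimes\mathfrak m$.

**Lemma 2.** *Let $x\in\operatorname{MC}(L)$. Then $I(x)$ is a subgroup of $G(L)$. Given a path $q$ and an element $w\in G(L)$, there is a path $p$ with*
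$$p(0)=q(0),\qquad p(1)=w,\qquad p*x=q*x$$
*if and only if $w^{-1}q(1)\in I(x)$.*

*Proof.* Substituting $s=p^{-1}q$, we see that both assertions follow from
$$I(x)=\{s(1): s\text{ a path},\ s(0)=1,\ s*x=x\}. \tag{5}$$
Write $s=e^a$ with $a=\alpha(t)+dt\,\beta(t)$. The operator applied to $d_xa$ in (1) is unipotent, so $s*x=x$ if and only if $d_xa=0$.

The $dt$-component of $d_xa=0$ reads $\alpha'(t)=d_x\beta(t)$, with $d_x$ acting on coefficients. If also $\alpha(0)=0$, then $\alpha(1)=d_x\int_0^1\beta(t)\,dt$, so $s(1)\in I(x)$.

Conversely, for $b\in L^{-1}\otimes\mathfrak m$, the element $a=d_x(tb)$ satisfies $d_xa=0$, $a(0)=0$ and $a(1)=d_xb$. ∎

## 3. Proof of the theorems

An element of $\operatorname{MC}(T_1)$ is a pair $(l,\omega)\in\operatorname{MC}(\mathfrak g_0)\times\operatorname{MC}(\Omega_1\otimes\mathfrak g_1)$ with $\omega(0)=\partial_0l$ and $\omega(1)=\partial_1l$. An element of $G(T_1)$ is a pair $(g,h)$, where $g\in G(\mathfrak g_0)$ and $h$ is a path from $\partial_0g$ to $\partial_1g$. Define
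$$\Psi:P\to\operatorname{MC}(T_1),\qquad \Psi(l,m)=(l,\ e^{tm}*\partial_0l).$$

**Step 1.** *Every gauge orbit in $\operatorname{MC}(T_1)$ meets $\Psi(P)$.*

Given $(l,\omega)$, use (4) to write $\omega=\gamma*\partial_0l$ with $\gamma(0)=1$, and put $e^m=\gamma(1)$. Then $(l,m)\in P$, and $(1,e^{tm}\gamma^{-1})\in G(T_1)$ carries $(l,\omega)$ to $\Psi(l,m)$.

**Step 2.** *An element $g\in G(\mathfrak g_0)$ extends to some $(g,h)\in G(T_1)$ carrying $\Psi(l,m)$ to $\Psi(l',m')$ if and only if $g$ satisfies (3).*

Both conditions require $g*l=l'$, so assume this. Put $q=e^{tm'}(\partial_0g)$ and substitute $p=he^{tm}$. The requirements on $h$ become
$$p(0)=q(0),\qquad p(1)=(\partial_1g)e^m,\qquad p*\partial_0l=q*\partial_0l.$$
By Lemma 2, such a $p$ exists if and only if $e^{-m}(\partial_1g)^{-1}e^{m'}(\partial_0g)\in I(\partial_0l)$.

**Step 3.** *The element $\Psi(l,m)$ lifts to $\operatorname{MC}(T_2)$ if and only if $(l,m)$ satisfies (2).*

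Label the vertices and edges of $\Delta^2$ by
$$l_0=\partial_2\partial_1l,\quad l_1=\partial_2\partial_0l,\quad l_2=\partial_1\partial_0l,\qquad m_{12}=\partial_0m,\quad m_{02}=\partial_1m,\quad m_{01}=\partial_2m.$$
The coface identities give $e^{m_{ij}}*l_j=l_i$ for $i<j$. The edge $ij$ runs from $v_j$ at $t=0$ to $v_i$ at $t=1$. A lift of $\Psi(l,m)$ is an element $\omega\in\operatorname{MC}(\Omega_2\otimes\mathfrak g_2)$ whose restriction to each edge $ij$ is $e^{tm_{ij}}*l_j$.

Call $(\gamma_0,\gamma_1,\gamma_2)\in G(\mathfrak g_2)^3$ a *frame* if $\gamma_1=1$ and $\gamma_i*l_1=l_i$ for all $i$. By (4), any lift has the form $\gamma*l_1$, where the vertex values of $\gamma\in G(\Omega_2\otimes\mathfrak g_2)$ form a frame. By (E), applied to logarithms, any three paths on the edges that agree at the vertices extend to an element of $G(\Omega_2\otimes\mathfrak g_2)$. So a lift exists if and only if, for some frame, there are paths $p_{ij}$ from $\gamma_j$ to $\gamma_i$ with
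$$p_{ij}*l_1=e^{tm_{ij}}*l_j=(e^{tm_{ij}}\gamma_j)*l_1.$$
By Lemma 2, these paths exist if and only if
$$c_{ij}:=\gamma_i^{-1}e^{m_{ij}}\gamma_j\in I(l_1)\quad\text{for all }i<j. \tag{6}$$

For every frame,
$$c_{12}\,c_{02}^{-1}\,c_{01}=e^{m_{12}}e^{-m_{02}}e^{m_{01}},$$
which is the element in (2). Since $I(l_1)$ is a group, (6) implies (2). Conversely, the frame $(e^{m_{01}},\,1,\,e^{-m_{02}}e^{m_{01}})$ has $c_{01}=c_{02}=1$, so for this frame (2) implies (6).

**Proof of Theorem B.** By Steps 1 and 2, $\sim$ is an equivalence relation and $\Psi$ induces a bijection $P/{\sim}\to\operatorname{Def}(T_1)$. It is natural because the formula for $\Psi$ is.

By (V), $G(T_2)\to G(T_1)$ is surjective. So a class in $\operatorname{Def}(T_1)$ comes from $\operatorname{Def}(T_2)$ if and only if any chosen representative lifts to $\operatorname{MC}(T_2)$. By Step 3, our bijection therefore identifies $H^1_{\rm sc}(\exp\mathfrak g)$ with the image of $\operatorname{Def}(T_2)$. Thus $\Phi$ is the composite of the first two maps in
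$$\operatorname{Def}(T)\longrightarrow\operatorname{Def}(T_2)\twoheadrightarrow H^1_{\rm sc}(\exp\mathfrak g)\hookrightarrow\operatorname{Def}(T_1).$$

If $H^{1-n}(\mathfrak g_n)=0$ for $n\ge2$, then $H^1(N_1)=0$ by (V). By Lemma 1(a) the composite of all three maps is injective, and hence so is $\Phi$.

If $H^{2-n}(\mathfrak g_n)=0$ for $n\ge3$, then $H^2(N_2)=0$ by (V). By Lemma 1(b) the first map is surjective, and hence so is $\Phi$. ∎

**Proof of Theorem A.** For part 1, apply Theorem B to $\mathfrak g^{[0,2]}$. This has the same $H^1_{\rm sc}$ as $\mathfrak g$, and the hypotheses reduce to $H^{-1}(\mathfrak g_2)=0$. For part 2, apply Theorem B to $\mathfrak g$; its hypotheses involve only negative degrees. The deformation functor of any DGLA has tangent space $H^1$ and obstructions in $H^2$ (see [M]), so the last assertion follows from (W). ∎

By Step 1, $\Phi$ sends the class of $(l,\gamma*\partial_0l,\dots)$, with $\gamma(0)=1$, to the class of $(l,\log\gamma(1))$. So it is the same isomorphism as in [FIM].

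## 4. Proofs of the linear facts

**Proof of (E).** For each nonempty proper subset $S\subset\{0,\dots,n\}$, let $\omega_S$ be the given form on the face with vertex set $S$, and put $\sigma_S=\sum_{i\in S}t_i$. Pull $\omega_S$ back along $t_i\mapsto t_i/\sigma_S$ $(i\in S)$ and multiply by $\sigma_S^\nu$. For one sufficiently large $\nu\ge1$, all the resulting forms $\tilde\omega_S$ are polynomial. Put
$$\omega=\sum_S(-1)^{n-|S|}\,\tilde\omega_S.$$
Restrict to the face $t_k=0$. The term of $\{k\}$ vanishes. If $k\notin S$ and $|S|<n$, the terms of $S$ and $S\cup\{k\}$ cancel by compatibility. The only remaining term has $S=\{0,\dots,n\}\setminus\{k\}$. There $\sigma_S=1$, so the restriction is $\omega_S$. ∎

**The Poincaré lemma and its relative form.** The kernel $J$ of evaluation $\mathbb K[t,dt]\to\mathbb K$ at $0$ is acyclic, since $d(t^k)=kt^{k-1}dt$. In the coordinates $t_1,\dots,t_n$ we have $\Omega_n=(\mathbb K\oplus J)^{\otimes n}$. This proves the Poincaré lemma used in (4) at $v_0$, and by symmetry at every vertex.

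Let $\Omega_n^\circ$ be the complex of forms vanishing on all proper faces, so $\Omega_0^\circ=\mathbb K$. For $n\ge1$, the forms vanishing on the faces $t_1=0,\dots,t_n=0$ make up the acyclic complex $J^{\otimes n}$. By (E), the sequence
$$0\to\Omega_n^\circ\to J^{\otimes n}\xrightarrow{\ \delta_0\ }\Omega_{n-1}^\circ\to0$$
is exact. Its connecting map is an isomorphism, and it preserves integrals by Stokes' formula. By induction,
$$\textstyle\int_{\Delta^n}:\Omega_n^\circ\to\mathbb K[-n]\quad\text{is a quasi-isomorphism.} \tag{7}$$

**Proof of (V).** Given $(x_0,\dots,x_{n-1})\in T_{n-1}$, the forms $\partial_kx_{n-1}$ on the facets of $\Delta^n$ are compatible, by the coface identities. By (E), every $T_n\to T_{n-1}$ is surjective, and hence so is every $T\to T_r$.

With $N_{-1}=T$, it follows that $N_{n-1}/N_n=\Omega_n^\circ\otimes\mathfrak g_n$. By (7), its cohomology in degree $j$ is $H^{j-n}(\mathfrak g_n)$. Suppose these groups vanish for $n>r$, and let $z\in N_r$ be a cocycle of degree $j$. Choose successively $b_n\in N_{n-1}$, for $n>r$, such that
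$$z-d(b_{r+1}+\dots+b_n)\in N_n.$$
The sum $b=\sum b_n$ is finite in each component, so $b\in N_r$ and $z=db$. ∎

**Proof of (W).** Integration $T\to C$ is a chain map by Stokes' formula. Filter both complexes by the vanishing of initial components. By (7), integration is a quasi-isomorphism on each successive quotient. The successive approximation just used shows that its mapping cone is acyclic. ∎

## 5. The groupoid version

This section is not needed for Theorem A. It shows that the same three steps recover [ILM, Theorem 2.14].

The reduced Deligne groupoid $\operatorname{Del}(L)$ has objects $\operatorname{MC}(L)$. Its morphisms $x\to y$ are the cosets $gI(x)$ with $g*x=y$. Composition is well defined because (5) gives $gI(x)g^{-1}=I(g*x)$.

Let $\operatorname{Desc}(\mathfrak g)$ be the groupoid of descent data for the groupoids $\operatorname{Del}(\mathfrak g_n)$. Its objects are the pairs $(l,e^mI(\partial_0l))$ with $(l,m)$ a cocycle. Its morphisms are the cosets $gI(l)$ satisfying (3).

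**Corollary.** *Suppose $H^{j-n}(\mathfrak g_n)=0$ whenever $j\in\{0,1,2\}$ and $n>j$. Then there are a groupoid $\mathcal S$ and equivalences $\operatorname{Del}(T)\leftarrow\mathcal S\to\operatorname{Desc}(\mathfrak g)$, natural in $A$ and $\mathfrak g$.*

*Proof.* By (V), $H^j(N_j)=0$ for $j=0,1,2$. Let the objects of $\mathcal S$ be the pairs $(x,m)$ with $x\in\operatorname{MC}(T)$, $(x_0,m)\in P$ and $(x_0,x_1)=\Psi(x_0,m)$. Its morphisms are those of $\operatorname{Del}(T)$. By Step 1 and the surjectivity of $G(T)\to G(T_1)$, forgetting $m$ is an equivalence.

By Steps 2 and 3, sending $(x,m)$ to $(x_0,e^mI(\partial_0x_0))$, and a gauge transformation to its zeroth component, defines a functor $\mathcal S\to\operatorname{Desc}(\mathfrak g)$. It is surjective on objects by Step 3 and Lemma 1(b).

For fullness, take $g$ satisfying (3). Extend it to $G(T_1)$ by Step 2, lift it to $G(T)$, and correct the lift by an element of $G(N_1)$ using Lemma 1(a).

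For faithfulness, suppose $e^a*x=x$ and $a_0=d_{x_0}b_0$. Lift $b_0$ to $b\in T^{-1}\otimes\mathfrak m$. Then $z=a-d_xb$ is a $d_x$-cocycle of degree $0$ in $N_0\otimes\mathfrak m$. If $z\in N_0\otimes\mathfrak m^r$, then $dz=-[x,z]\in N_0\otimes\mathfrak m^{r+1}$. Since $H^0(N_0)=0$, there is $c\in N_0^{-1}\otimes\mathfrak m^r$ with $z-d_xc\in N_0\otimes\mathfrak m^{r+1}$. Iterating shows that $a$ is $d_x$-exact, so $e^a\in I(x)$. ∎
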